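\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Mean first-passage times and splitting probabilities for random walks
in bounded polygonal domains, to any precision in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Two decades ago, Condamin, B\'enichou and Moreau reduced first-passage problems on a bounded lattice to the knowledge of a pseudo-Green function $H$ \cite{PRL}. Condamin and B\'enichou then obtained $H$ exactly for rectangles, as a double Fourier sum \cite{CB}. One of the two summations can be done in closed form \cite{Montroll,Essam}, and the whole propagator of hypercubic domains is now known \cite{Giuggioli}. Other shapes are reached by the defect technique, which leads to determinants with one row per modified bond \cite{Defects,Review}, or by fast solvers whose cost is about the number of boundary sites \cite{Gillman}. Apart from asymptotic expansions in special geometries \cite{Essam,Izmailian}, these approaches need at least of order $L$ operations for a domain of diameter $L$.

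In this note, we treat polygons of arbitrary shape, with sides of any slope, holes, absorbing windows, and point-like or extended targets. We express the first-passage observables through a ratio of determinants with a proven, exponentially small error, and we evaluate this ratio by a recursion along the staircase formed by each side. This gives $B$ exact binary digits of the mean first-passage time, of the splitting probabilities and of the first-passage distribution at a cost polynomial in $B$ and $\log L$. For a disc, the cost is $L^{2/3}$ times such a polynomial. To our knowledge, these are the first bounds below the perimeter for such domains.

We start by describing the domain. All distances are taken in the maximum norm. The square $[1,L]^2$ contains a set $V$ of at most $k$ \emph{vertices}, with rational coordinates, and at most $k$ \emph{arcs}. Each arc is the graph $y=F(x)$ or $x=F(y)$ of a function with $|F(s)-F(s')|\le|s-s'|$. Arcs end at vertices and meet only at their ends. Each region that they delimit is of one \emph{kind}: free, wall, or target $i$. The outer region is not free, and the two sides of an arc are of different kinds.

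A site of $\mathbb Z^2$ has the kind of its region, and the sites lying on an arc go with one chosen side of it. Sites belonging to $V$ may be given any kind, which allows for point targets. The source ${\bf r}_S$ is a free site of $V$. At each step the walker picks one of its four neighbours at random, and stays in place if this neighbour is a wall site, as in Ref.~\cite{CB}.

Two parameters measure the complexity of the shape. Let $\rho(\xi)$ be the distance from a point $\xi$ to $V$. The first parameter is a number $0<\theta\le1$ such that
\begin{equation}
\mathrm{dist}(\xi,\Gamma')\ge\theta\rho(\xi)
\quad\text{for all distinct arcs }\Gamma,\Gamma'\text{ and all }\xi\in\Gamma .
\label{sep}
\end{equation}
Every polygon has such a $\theta$, which is unchanged by dilation. Sharp angles and long thin channels make $\theta$ small, whereas narrow windows and small targets need not.

To define the second parameter, take an arc that has a free side, and use a lattice symmetry to write it $y=F(x)$ with the free side above. The free sites near the arc are those with $y>h(x)$, where $h=\lfloor F\rfloor$ or $h=\lceil F\rceil-1$. The increments $h(x+1)-h(x)$ form a word in the letters $-1,0,1$. We suppose that these words are given by $g$ \emph{rules} in all, each rule defining a word as a single letter or as the concatenation $w=w_1w_2$ of two words defined earlier. We also suppose that a value $F(x)$, or the kind of a given site, can be looked up within the cost (\ref{cost}) below. This is immediate in all our examples.

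Our main result is the following. Let $\langle{\bf T}\rangle$ be the mean absorption time, $P_i$ the probability of ending in target $i$, and $P_i(t)$ the probability of doing so at step $t$. Let $B$ be at least the number of binary digits of $t$ and of the vertex coordinates. \emph{If the walker can reach a target, then $\langle{\bf T}\rangle$, $P_i$ and $P_i(t)$ can be computed deterministically, with an error at most $2^{-B}$, in
\begin{equation}
g\left(\frac{kB\log L}{\theta}\right)^{O(1)}
\label{cost}
\end{equation}
bit operations, where the exponent is an absolute constant. In the absence of targets, the same holds for $H({\bf r}_S|{\bf r}')$, for any site ${\bf r}'\in V$ accessible from the source.}

For a polygon, $g=O(k(B+\log L))$, so that the cost is polylogarithmic in $L$. Indeed, up to a reflection, a side has $h(x)=\lfloor(\mu x+c)/\nu\rfloor$, with $c$ an integer and $0\le\mu\le\nu$ coprime integers of $O(B)$ digits. Its word is a factor of the periodic repetition of the Christoffel word of slope $\mu/\nu$, which is the case $c=0$, $0\le x<\nu$. When $\mu'\nu-\mu\nu'=1$, the Christoffel word of slope $(\mu+\mu')/(\nu+\nu')$ is the concatenation of those of slopes $\mu/\nu$ and $\mu'/\nu'$ \cite{Berstel}. Following Euclid's algorithm, and forming powers by repeated squaring, we obtain the word of the side with $O(B+\log L)$ rules.

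For the lattice points of a convex region, such as a disc, we take as boundary their convex hull, supposed given. It has $O(L^{2/3})$ sides \cite{Jarnik}, so that $g=O(L^{2/3}\log L)$. Cutting it where its supporting lines have slope $\pm1$ gives at most four arcs. Suppose that the hull contains a disc whose radius is a fixed fraction of $L$. Two boundary points are then joined by a boundary path of length comparable to their distance, and this path meets $V$ if they lie on different arcs. Hence $\theta$ is bounded below, and with a bounded number of point targets the cost is $L^{2/3}(B\log L)^{O(1)}$.

The derivation of Eq.~(\ref{cost}) combines three classical ideas: polynomial approximation on graded meshes \cite{Guo}, elimination by nested blocks \cite{George}, and renormalization along a substitution rule, as used for quasiperiodic chains \cite{Kohmoto}. In the continuum, graded meshes already give solutions of polylogarithmic size in polygons \cite{Guo,Kazeev}. The difficulty on the lattice is that an oblique side has of order $L$ corners, all of which affect the answer. Our mesh resolves every one of them, and is built so that it contains only few different blocks.

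Let $W$ be the transition matrix restricted to the free sites. It is symmetric and substochastic. Let $a_i({\bf r})$ be the probability of jumping from ${\bf r}$ to target $i$. All the observables will be deduced from
\begin{equation}
u=(1-zW)^{-1}f,\qquad f=a_i\ \text{ or }\ f=\delta_{{\bf r}'},
\label{res}
\end{equation}
where $z\in(-1,1)$ is rational. We put $\omega=1-|z|$, so that $|u|\le1/\omega$ and $\omega\le1-zW\le2$.

Let $D({\bf r})$ be the distance from ${\bf r}$ to the nearest site that is not free or belongs to $V$. We call \emph{cell} a rectangle of free sites whose diameter is at most $D({\bf r})/50$ for each of its sites ${\bf r}$. A single free site is always a cell. Suppose that the free sites are partitioned into cells, and fix an integer $p\ge1$. On a cell with lower left site $(x_c,y_c)$ we introduce the functions
\begin{equation}
\phi_\alpha(x,y)=s^{\,x-x_c+y-y_c}\binom{x-x_c}{m}\binom{y-y_c}{n},
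\label{basis}
\end{equation}
extended by zero. Here $s=1$ if $z\ge0$ and $s=-1$ otherwise. The integers $m,n\ge0$ are smaller than $p$, and smaller than the numbers of columns and rows of the cell respectively. We define
\begin{equation}
K_{\alpha\beta}=\langle\phi_\alpha,(1-zW)\phi_\beta\rangle,\qquad
\hat f_\alpha=\langle\phi_\alpha,f\rangle,\qquad e_\alpha=\phi_\alpha({\bf r}_S).
\end{equation}
These are sums of polynomials over rectangles and segments, and are therefore known in closed form. The expression that replaces the Fourier sum of Ref.~\cite{CB} is
\begin{equation}
u({\bf r}_S)=-\frac{1}{\det K}\det\begin{pmatrix}K&\hat f\\ e^{T}&0\end{pmatrix}+R_p,
\qquad |R_p|\le\frac{3L}{\omega^{3/2}}\,2^{-p},
\label{main}
\end{equation}
and $R_p=0$ for $p\ge L$, since the $\phi_\alpha$ then span all functions.

To prove Eq.~(\ref{main}), set $v=s^{x+y}u$. Wherever $D\ge2$, the value of $v$ is $|z|$ times its mean over the four neighbours. We first show, by a barrier argument of the type used by Brandt \cite{Brandt}, that if a function $v$ has this property within distance $R-1$ of the origin, and $|v|\le M$ within distance $R$, then
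\begin{equation}
|v(1,0)-v(0,0)|\le4M/R .
\label{grad}
\end{equation}
This is clear for $R=1$. For an integer $R\ge2$, put $X=x-1/2$, $R'=R-1/2$ and
\[
\chi(x,y)=\frac{M}{R'^2}\left[y^2+\frac14+X(2R'-X)\right]\pm\frac{v(x,y)-v(1-x,y)}2 .
\]
On the set $1\le x\le R$, $|y|\le R$, the first term is discrete harmonic and nonnegative, and it is at least $M$ if $x=R$ or $|y|=R$. Thus $\chi\ge0$ on these three sides, and at the other sites of the set $\chi$ is at least $|z|$ times its mean over the neighbours. Moreover, $\chi(0,y)+\chi(1,y)=2My^2/R'^2\ge0$. A negative minimum $-\chi_0$ on the set would therefore be reached at a site whose four neighbours have $\chi\ge-\chi_0$. This gives $-\chi_0\ge-|z|\chi_0$, which is impossible. Hence $\chi(1,0)\ge0$ for both signs, which yields Eq.~(\ref{grad}).

Let $\nabla$ be the forward difference along either axis. The differences of $v$ obey the same mean value relation as $v$. At a site with $D\ge2p$, we may thus apply Eq.~(\ref{grad}) $p$ times with $R=\lfloor(D-1)/p\rfloor\ge D/(2p)$, and we get $|\nabla^pv|\le(8p/D)^p/\omega$. Take a row or column of a cell, with $\ell+1$ sites. If $\ell<p$, then $v$ is a polynomial of degree less than $p$ on it. Otherwise $D\ge50\ell$, and Newton's interpolation formula approximates $v$ by such a polynomial with an error at most
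\[
\binom{\ell}{p}\max|\nabla^pv|\le\left(\frac{{\rm e}\ell}{p}\right)^p\left(\frac{8p}{50\ell}\right)^p\frac1\omega\le\frac{2^{-p}}\omega .
\]
Let $\Pi_x$ and $\Pi_y$ be the orthogonal projections on such polynomials along the rows and columns of the cells. Since $1-\Pi_x\Pi_y=(1-\Pi_x)+\Pi_x(1-\Pi_y)$, and there are at most $L^2$ free sites, $u$ lies within Euclidean distance $2L2^{-p}/\omega$ of the span of the $\phi_\alpha$.

Now let $K{\bf c}=\hat f$ and $u_p=\sum_\alpha c_\alpha\phi_\alpha$. This function is the best approximation of $u$ in that span for the quadratic form $1-zW$. Therefore $\omega\|u-u_p\|^2\le2(2L2^{-p}/\omega)^2$. As $u_p({\bf r}_S)=e^TK^{-1}\hat f$ is the first term of Eq.~(\ref{main}), that equation is proved.

We next construct the partition. Take an arc $y=F(x)$ with its free side above, and write $\xi_x=(x,F(x))$. By Eq.~(\ref{sep}), the open square of radius $\theta\rho(\xi)$ around a point $\xi$ of the arc contains no vertex and meets no other arc. The arc crosses this square from left to right, and the free sites in it are exactly those with $y>h(x)$.

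We call a dyadic interval $I=\{x_0,\dots,x_0+n-1\}$ \emph{short} if $F(x_0)$ is defined and $20n\le\theta\rho(\xi_{x_0})$. The maximal short intervals are called \emph{roots}. They are disjoint, and cover every $x$ with $\theta\rho(\xi_x)\ge20$. The dyadic parent of a root is not short, and $\rho(\xi_x)$ changes by at most one per column, so that
\begin{equation}
n>\theta\rho(\xi_x)/42\quad\text{for every $x$ in a root of length $n$.}
\label{root}
\end{equation}
Roots of length $n$ thus lie within $42n/\theta$ of the abscissa of a vertex. There are $O(k^2\theta^{-1}\log L)$ roots on all the arcs, and they are found by testing as many candidates.

To any interval $I=\{x_0,\dots,x_0+n-1\}$ contained in a root we attach the \emph{box}
\begin{equation}
Q(I)=\{(x,y):\ x\in I,\ \ h(x)<y\le h(x_0)+3n\}
\end{equation}
and the word $w=(h(x+1)-h(x))_{x\in I}$. The box lies within $3n$ of $\xi_{x_0}$. Root boxes of different arcs are disjoint, since otherwise the other arc would pass within $6n$ of the base point $\xi_{x_0}$ of the larger box.

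A system of $g$ rules for words of length at most $L$ can be converted, in $O(g\log L)$ operations, into one with $O(g\log L)$ rules and depth $O(\log L)$ \cite{Rytter}. The word of a root is a concatenation of $O(\log L)$ words of this new system. It is therefore obtained with $O(\log L)$ further rules, and the depth remains $O(\log L)$.

The rules now dictate how a root box is cut. If $n=1$, the box consists of three sites, each taken as a cell. If $w=w_1w_2$, then $I$ splits into $I_1$ and $I_2$, with first columns $x_j$ and lengths $n_j$. The top of $Q(I)$ exceeds that of $Q(I_1)$ by $3n_2$, and that of $Q(I_2)$ by at least $2n_1$. So $Q(I)$ is the union of $Q(I_1)$, $Q(I_2)$ and one nonempty rectangle above each of them.

We cut the rectangle above $Q(I_j)$ at the heights $h(x_j)+\tau$, with $\tau=3n_j,6n_j,12n_j,\dots$ The piece between $\tau$ and $2\tau$ has sides of at most $\tau$ sites, and its sites satisfy $y-h(x)>\tau-n_j\ge2\tau/3$. Since $h$ changes by at most one per column, these sites are at distance at least $\tau/3$ from $\{y\le h(x)\}$. They are also at distance at least $\tau$ from the outside of the open square around the base point of the root. Hence $D\ge\tau/3$, and dividing each side of the piece into at most $150$ nearly equal parts produces cells. There are $O(1+\log(n/n_j))$ such \emph{new} cells above $Q(I_j)$.

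It remains to cut the free sites that lie in no root box. They satisfy
\begin{equation}
D({\bf r})\ge\theta\rho({\bf r})/84 .
\label{rest}
\end{equation}
Suppose indeed that a free site ${\bf r}=(x,y)$ violates this bound. Then $D=D({\bf r})\ge1$, and the site that realizes $D$ is not a vertex. It is thus not free, so some arc has a point $\xi$ within $D$ of ${\bf r}$. As $\theta\rho(\xi)>42D$, the site ${\bf r}$ is on the free side of this arc, which we orient as before. We have $|\xi_x-{\bf r}|\le2D$, whence $0<y-h(x)\le2D+1$ and $\theta\rho(\xi_x)>42D$. By Eq.~(\ref{root}), $x$ belongs to a root of length $n>D$. The box of this root contains all the sites of column $x$ with $0<y-h(x)\le2n+1$, and so it contains ${\bf r}$.

We now divide each axis into $O(k\theta^{-1}\log L)$ geometrically graded intervals, each of diameter at most $\theta/4200$ times its distance to the projection of $V$. We add to this grid the lines along the three straight sides of every root box. By Eq.~(\ref{rest}), a grid rectangle containing a remaining site ${\bf r}$ has diameter at most $D({\bf r})/50$, so all its sites are free. It cannot meet a root box, since it would then cross one of the added lines. It is therefore a cell. This completes the partition, with $(k\theta^{-1}\log L)^{O(1)}$ cells outside the root boxes.

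The matrix $K$ has a size at least of the order of the perimeter, but it never has to be written down. We call a cell of a box \emph{exposed} if it meets the first column, the last column or the top row of the box. The other cells are coupled by $K$ only to cells of the same box. A box has $O(\log L)$ exposed cells. Indeed, its top row meets $O(1)$ cells, and along its first or last column the bounds $O(1+\log(n/n_j))$ telescope over $O(\log L)$ levels.

Take the entries of the augmented matrix $(K|\hat f)$ that belong to a box, and eliminate the unknowns of its non-exposed cells. This leaves a matrix $(\Sigma_w|\sigma_w)$ of size $O(p^2\log L)$. For a given arc, it depends only on the rule that defines $w$ and on the letter preceding $w$, because these fix the cells and the kinds of all their neighbours up to a translation. The same two data determine those of $w_1$ and $w_2$. Since eliminations can be done in stages,
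\begin{equation}
(\Sigma_w|\sigma_w)={\cal S}\left[\left(\Sigma_{w_1}\oplus\Sigma_{w_2}\,|\,\sigma_{w_1}\oplus\sigma_{w_2}\right)+(C_w|\gamma_w)\right].
\label{rec}
\end{equation}
Here the first term is padded with zeros on the new cells. The term $(C_w|\gamma_w)$ collects the entries of $(K|\hat f)$ that involve a new cell or that join $Q(I_1)$ to $Q(I_2)$. The operation ${\cal S}$ eliminates the cells that are not exposed in $Q(I)$.

Equation~(\ref{rec}) is used at most three times per rule, however often the word occurs along the arc. At the end, one linear system is left, of size $(kp\,\theta^{-1}\log L)^{O(1)}$, for the exposed cells of the root boxes and the cells outside them. The source is a one-site cell outside the boxes, so this system gives $u_p({\bf r}_S)$.

Rounding errors do not accumulate dangerously. We perform each elimination in exact rational arithmetic, which takes polynomial time \cite{Edmonds}, and then round $(\Sigma_w|\sigma_w)$ entrywise to within $\eta$, keeping $\Sigma_w$ symmetric. Changing a retained entry after an elimination is the same as changing it before. The output is therefore the exact solution of a perturbed system $(K+E){\bf c}'=\hat f+\delta f$. An entry is affected only by the nested boxes that contain it, of which there are at most $L$. As $K$ has at most $L^2$ rows, $\|E\|\le L^3\eta$ and $\|\delta f\|\le L^2\eta$.

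On the other hand, the coefficients of a function $\psi$ in the basis (\ref{basis}) are, up to sign, finite differences of $s^{x+y}\psi$ at the corners of the cells. Their Euclidean norm is thus at most $p4^p\|\psi\|$. It follows that $K\ge\kappa=\omega p^{-2}16^{-p}$ and $\|{\bf c}\|\le p4^pL/\omega$. If $L^3\eta\le\kappa/2$, all the pivot blocks are positive definite, and
\[
\|{\bf c}'-{\bf c}\|\le2\kappa^{-1}L^3\eta\,(1+\|{\bf c}\|).
\]
The entries of $K$ and $\hat f$ are at most $2L^{4p+2}$, so the stored numbers have polynomially many digits. We take $p$ and $\log(1/\eta)$ of order $B+\log(L/\omega)$. By Eq.~(\ref{main}), we obtain $u({\bf r}_S)$ to within $2^{-B}$ at the cost (\ref{cost}), provided that $z$ has $(B\log L)^{O(1)}$ digits.

We can now return to the observables. Only the connected set of free sites that contains the source matters. Let $N\le L^2$ be its size, and restrict $W$ to it. We have $\langle\psi,(1-W)\psi\rangle=\frac14\sum(\nabla\psi)^2$, where the sum runs over the bonds of this set and those joining it to a target, on which $\psi=0$. If there is such a target, the Cauchy--Schwarz inequality along a path to it gives $\psi({\bf r})^2\le N\sum(\nabla\psi)^2$. Hence $1-W\ge\lambda_0=1/(4L^4)$, and $\|W\|\le1-\lambda_0$ by the Perron--Frobenius theorem. If there is none, the bound $1-W\ge\lambda_0$ holds on functions of zero mean, since these take both signs. On the corresponding spaces, for $0\le z<1$,
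\[
\|(1-W)^{-1}-(1-zW)^{-1}\|\le\omega/\lambda_0^2 .
\]

Let $u_i$ and $u_{{\bf r}'}$ be the values $u({\bf r}_S)$ for $f=a_i$ and $f=\delta_{{\bf r}'}$. The quantities $P_i$ and $\langle{\bf T}\rangle$ are the values at the source of $(1-W)^{-1}a_i$ and $(1-W)^{-1}{\bf 1}$. Using $\sum_ia_i=(1-W){\bf 1}$, we find
\begin{equation}
P_i\simeq u_i,\qquad
\langle{\bf T}\rangle\simeq\frac{1-z\sum_iu_i}{1-z},\qquad
H({\bf r}_S|{\bf r}')\simeq u_{{\bf r}'}-\frac1{N(1-z)},
\label{obs}
\end{equation}
each with an error at most $L\omega/\lambda_0^2=16L^9\omega$. In the last formula there is no target, and $H$ has zero mean, as in Ref.~\cite{CB}. The integer $N$ is itself obtained by rounding, since $|\omega u_{{\bf r}_S}-1/N|\le\omega/\lambda_0$. Taking $1/\omega$ to be a power of two of order $2^BL^9$ proves the result for these three quantities.

The whole distribution $P_i(t)=(W^{t-1}a_i)({\bf r}_S)$ follows by rational interpolation \cite{Walsh}, with nodes graded as in Newman's construction \cite{Newman}. For an integer $m\ge1$, put $\gamma=\frac12\ln(1+1/m)$ and
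\[
z_j=\tanh j\gamma,\qquad {\cal B}(\lambda)=\prod_{|j|\le J}\frac{\lambda-z_j}{1-z_j\lambda},
\]
where $J=O(m\log L)$ is such that $J\gamma\ge1+\frac12\ln(2/\lambda_0)$. The $z_j$ are rational. For $\lambda=\tanh\sigma$ with $|\lambda|\le1-\lambda_0$, the factors of ${\cal B}$ are $\tanh(\sigma-j\gamma)$. At least $m$ of them have modulus at most $\tanh\frac12<\frac12$, so $|{\cal B}(\lambda)|\le2^{-m}$.

Let $\varphi$ be analytic on the closed unit disc. For $|\zeta|=1$, the function $[1-{\cal B}(\lambda)/{\cal B}(\zeta)]/(\zeta-\lambda)$ of $\lambda$ is a linear combination of the $1/(1-z_j\lambda)$, and $|{\cal B}(\zeta)|=1$. Cauchy's formula then provides coefficients $A_j$ such that
\begin{equation}
\varphi(\lambda)-\sum_j\frac{A_j}{1-z_j\lambda}
=\frac{{\cal B}(\lambda)}{2\pi i}\oint_{|\zeta|=1}\frac{\varphi(\zeta)\,d\zeta}{{\cal B}(\zeta)(\zeta-\lambda)} .
\label{interp}
\end{equation}
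On the spectrum of $W$, the right-hand side is at most $2^{-m}\max|\varphi|/\lambda_0$ in modulus. It vanishes at the nodes, so the $A_j$ solve $\sum_jA_j/(1-z_jz_l)=\varphi(z_l)$. The matrix of this system is the Gram matrix of the independent sequences $(z_j^n)_{n\ge0}$, and is thus invertible. Its entries, and hence those of its inverse, are rationals with $(m\log L)^{O(1)}$ digits.

With $\varphi(\lambda)=\lambda^{t-1}$, evaluated by repeated squaring with rounding, we obtain
\begin{equation}
\Big|P_i(t)-\sum_jA_j\,u_i\big|_{z=z_j}\Big|\le4L^5\,2^{-m},
\end{equation}
uniformly in $t$. It suffices to take $m=O(B+\log L)$ and to compute each term to $(B\log L)^{O(1)}$ digits. This completes the proof of Eq.~(\ref{cost}).

The dependence on $\theta$ is not an artefact of the method: a cost polynomial in $g$, $k$, $B$ and $\log(L/\theta)$ would imply ${\rm P}={\rm NP}$. To see this, take two binary words of length $n$ given by rules. Let them contain $n_1$ and $n_2$ ones, and differ in $d$ positions. Computing $d$ from the rules is NP-hard \cite{Lifshits}. Form the reflecting corridor of sites $(x,0)$, $0\le x\le3n$. For $0\le j<n$, add the sites $(3j+1,1)$ and $(3j+2,1)$ if the $j$th letter of the first word is a one, and their mirror images if that of the second word is a one.

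After a translation, this domain has four arcs, $L=O(n)$ and $1/\theta=O(n)$, and its rules are read off those of the two words. One added pair of sites lowers the resistance of a unit bond to $3/4$, and two pairs lower it to $3/5$. By the commute time identity \cite{Chandra}, the two mean first-passage times between the ends of the corridor add up to
\[
4N\left(3n-\frac{n_1+n_2}5-\frac d{20}\right),\qquad N=3n+1+2(n_1+n_2).
\]
Since $n_1$ and $n_2$ are easily computed from the rules, knowing these two times to within $1/8$ determines $d$.

Periodic boundary conditions are simpler. On a torus there are no arcs, and the graded grid alone, with distances measured periodically, is a partition into cells. Equation~(\ref{grad}) is applied to the periodic extension of $u$. A reflecting $X\times Y$ rectangle is a folded $2X\times2Y$ torus, so its function $H$ is a sum of four values of that of the torus. Both Fourier sums of Ref.~\cite{CB} are thus evaluated in $(B\log L)^{O(1)}$ operations, whatever the aspect ratio.

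Note finally that the result extends to 3D prisms with at most $L$ layers, built on any of our planar domains without targets. Their transition matrix is $(2W+W_1)/3$, where $W_1$ is that of a reflecting or periodic chain. The block of the resolvent between two layers is $\varphi(zW)$, where $\varphi(\lambda)$ is an entry of $[1-(2\lambda+zW_1)/3]^{-1}$. This function is bounded by $3/\omega$ on the unit disc, and the method of images gives it as a sum of geometric series. Applying Eq.~(\ref{interp}) to $zW$, with $\omega$ in place of $\lambda_0$, reduces the problem to planar resolvents. The spectral gap of the prism is at least $\lambda_0/3$, so $H$ follows as in Eq.~(\ref{obs}), at the cost (\ref{cost}). The formulas of Refs.~\cite{PRL,CB} then give $\langle{\bf T}\rangle$ and $P_i$ for one or two point targets. General polyhedra are not covered. We have made no attempt to optimize the constants, and no numerical test is reported here.

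\begin{thebibliography}{99}
\bibitem{PRL} S. Condamin, O. B\'enichou, and M. Moreau, Phys. Rev. Lett. {\bf 95}, 260601 (2005).
\bibitem{CB} S. Condamin and O. B\'enichou, J. Chem. Phys. {\bf 124}, 206103 (2006).
\bibitem{Montroll} E. W. Montroll, J. Math. Phys. {\bf 10}, 753 (1969).
\bibitem{Essam} J. W. Essam and F. Y. Wu, J. Phys. A {\bf 42}, 025205 (2009).
\bibitem{Giuggioli} L. Giuggioli, Phys. Rev. X {\bf 10}, 021045 (2020).
\bibitem{Defects} S. Sarvaharman and L. Giuggioli, Phys. Rev. Research {\bf 5}, 043281 (2023); D. Marris, S. Sarvaharman, and L. Giuggioli, Phys. Rev. E {\bf 107}, 054139 (2023).
\bibitem{Review} L. Giuggioli, S. Sarvaharman, D. Das, D. Marris, and T. Kay, arXiv:2311.00464.
\bibitem{Gillman} A. Gillman and P. G. Martinsson, J. Comput. Phys. {\bf 229}, 9026 (2010); see also arXiv:1105.3505.
\bibitem{Izmailian} N. Sh. Izmailian and M.-C. Huang, Phys. Rev. E {\bf 82}, 011125 (2010).
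\bibitem{Berstel} J. Berstel, A. Lauve, C. Reutenauer, and F. V. Saliola, \emph{Combinatorics on Words: Christoffel Words and Repetitions in Words} (AMS, Providence, 2009).
\bibitem{Jarnik} V. Jarn\'{\i}k, Math. Z. {\bf 24}, 500 (1926).
\bibitem{Guo} B. Guo and I. Babu\v{s}ka, Comput. Mech. {\bf 1}, 21 (1986).
\bibitem{George} A. George, SIAM J. Numer. Anal. {\bf 10}, 345 (1973).
\bibitem{Kohmoto} M. Kohmoto, L. P. Kadanoff, and C. Tang, Phys. Rev. Lett. {\bf 50}, 1870 (1983).
\bibitem{Kazeev} V. Kazeev and C. Schwab, Numer. Math. {\bf 138}, 133 (2018).
\bibitem{Brandt} A. Brandt, Math. Comp. {\bf 20}, 473 (1966).
\bibitem{Rytter} W. Rytter, Theoret. Comput. Sci. {\bf 302}, 211 (2003); for a linear bound, see M. Ganardi, A. Je\.z, and M. Lohrey, J. ACM {\bf 68}, 27 (2021).
\bibitem{Edmonds} J. Edmonds, J. Res. Natl. Bur. Stand. {\bf 71B}, 241 (1967).
\bibitem{Walsh} J. L. Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain} (AMS, New York, 1935).
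\bibitem{Newman} D. J. Newman, Michigan Math. J. {\bf 11}, 11 (1964).
\bibitem{Lifshits} Y. Lifshits, arXiv:cs/0604058, Theorem 1.
\bibitem{Chandra} A. K. Chandra, P. Raghavan, W. L. Ruzzo, R. Smolensky, and P. Tiwari, Comput. Complexity {\bf 6}, 312 (1996).
\end{thebibliography}

\end{document}
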